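\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak g}
\newcommand{\bc}{\mathbf C}
\newcommand{\SP}{\mathbf S_\Psi^{\mathfrak g}}
\newcommand{\TP}{\mathbf T_\Psi^{\mathfrak g}}
\newcommand{\RR}{\mathfrak R}
\newcommand{\NN}{\mathcal N}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\bp}{\mathbf p}
\newcommand{\Pl}{\Psi_\eta^\lambda}
\newcommand{\hf}{\tfrac12}

\begin{document}
\title[Relations in Koszul algebras of invariants]{Relations in Koszul algebras of $\g$-invariants\\ for all simple Lie algebras}
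\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a complex simple Lie algebra and let $\SP$ be the Koszul algebra attached to an extremal set of roots $\Psi$. Greenstein described its relations in types $A$ and $C$ and conjectured that his theorem on their number and genericity extends to all types. We prove this conjecture and determine the non-generic locus exactly, without assuming that $\Psi$ is regular or consists of positive roots. We also give a closed formula for all relations. As an application, we obtain explicit relations for the quiver of homogeneous vector bundles on every irreducible compact Hermitian symmetric space.
\end{abstract}
\maketitle

\section*{Introduction}
Let $\g$ be a complex simple Lie algebra. A set of roots $\Psi$ is called extremal if it consists of all roots on a proper face of the root polytope. In their study of graded modules over $\g\ltimes\g$, Chari and Greenstein \cite{CG} attached a Koszul algebra $\SP$ to each extremal set of positive roots. Chari, Khare and Ridenour \cite{CKR} extended the construction to arbitrary faces of weight polytopes. These algebras are quadratic, but the proofs of Koszulity do not exhibit their relations.

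Greenstein \cite{Gr} found the quiver of $\SP$ and computed its relations in types $A$ and $C$, as well as in type $G_2$ and for one family of two-element sets $\Psi$. His main result \cite[Theorem~2]{Gr} concerns types $A$ and $C$. It says that $t>1$ parallel paths of length two satisfy exactly $\lfloor t/2\rfloor$ independent relations. These are in general position when $t=2,3$, and for regular $\Psi$ they can fail to be so only along one hyperplane. He conjectured that a similar statement holds in every type. We know of no later progress on this conjecture.

We prove the conjecture, in a stronger form, for all $\g$ and all proper faces of the root polytope (Theorem~\ref{thm1}). The relations among parallel paths are in general position precisely when the Casimir element separates their middle vertices. Moreover, we normalise all arrows at once so that, apart from one configuration in type $C$ which needs a variant of the formula, the relations among the paths $\bp_\beta=(\lambda\leftarrow\lambda+\beta\leftarrow\lambda+\eta)$ are the sums
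\[
\sum_\beta a_\beta\bp_\beta\qquad\text{with}\qquad \sum_\beta a_\beta z_\beta^k=0,\quad 0\le k<m_\eta/2
\]
(Theorem~\ref{thm2}). Here $\beta$ runs over the $m_\eta$ roots for which $\eta-\beta$ is a root, $z_\beta$ is an explicit quadratic function of $\lambda$, and paths which are absent from the quiver are read as zero.

The same formulae present the category of homogeneous vector bundles on any irreducible compact Hermitian symmetric space. Ottaviani and Rubei \cite{OR} described this category by a quiver with relations and, extending work of Hille, made the relations explicit for Grassmannians. The problem of finding explicit relations for other flag varieties is recorded in \cite{Bo}.

Several of our tools are borrowed. The passage to leading terms is taken from \cite{Gr}, and our normalisation of the arrows extends the one used there. In place of monomial bases we use an eigenvalue equation, which is the rational form of the equation of Arnaudon, Buffenoir, Ragoucy and Roche for the fusion operator \cite{ABRR,ES}. Most configurations of paths are governed by the vector representation of an orthogonal Lie algebra. For that representation, the number $\lfloor t/2\rfloor$ and a Vandermonde system in squared Casimir differences appear in Branson's classification of Weitzenb\"ock formulas \cite{Br}, and product formulae like the one in Section~\ref{REC} appear in \cite{CGH,Na}. A presentation of $\SP$ requires in addition one choice of arrows for all pairs of vertices, so we give independent proofs. They also cover types $A$ and $C$.

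Section~\ref{MR} contains the definitions and the statements. Section~\ref{ROOTS} deals with the combinatorics of roots, and Section~\ref{RELS} reduces the problem to a polynomial identity. This identity is checked in the simplest cases in Section~\ref{FEX}. In Section~\ref{REC} we solve a recursion which yields it in the cases treated in Sections~\ref{ORT} and~\ref{C}. The proofs are completed in Section~\ref{END}.

\section{Main results}\label{MR}
All vector spaces are complex.

\subsection{}\label{not}
Fix a Cartan subalgebra $\lie h$ of $\g$ and Chevalley generators $e_i,f_i,h_i$, $i\in I$. Let $R\supset R^+$ be the roots and the positive roots, and $P\supset P^+$ the integral and the dominant weights. The symbols $\alpha_i$, $\varpi_i$, $\theta$, $\rho$ denote the simple roots, the fundamental weights, the highest root and the half-sum of $R^+$. We write $\le$ for the standard partial order on $P$. The invariant form is normalised by $(\theta,\theta)=2$. Roots of square length $2$ are called long, and the others short. We count $A_1$ and $B_2$ as type $C$. Put
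\[
c(\mu)=(\mu,\mu+2\rho),\qquad\mu\in\lie h^*.
\]
For $\alpha,\beta\in R$, let $\varepsilon_\alpha(\beta)$ and $\varphi_\alpha(\beta)$ be the largest integers $k$ such that $\beta+k\alpha$, respectively $\beta-k\alpha$, lies in $R\cup\{0\}$. Thus $\varphi_\alpha(\beta)-\varepsilon_\alpha(\beta)=(\beta,\alpha^\vee)$. For $\alpha=\alpha_i$ we write $\varepsilon_i,\varphi_i$.

Throughout, $\Psi$ is an \emph{extremal} set, that is, the set of roots on which $(\xi,\cdot)$ attains its maximum over $R$, for some $0\ne\xi\in P$. We do not require $\Psi\subset R^+$. Let $\Psi^{(d)}$ be the set of sums of $d$ elements of $\Psi$. Pairing with $\xi$ shows that $\Psi^{(2)}$ is disjoint from $R\cup\{0\}$ and that
\begin{equation}\label{face}
\gamma_1,\dots,\gamma_d\in R\cup\{0\},\quad \gamma_1+\dots+\gamma_d\in\Psi^{(d)}\quad\Longrightarrow\quad\gamma_1,\dots,\gamma_d\in\Psi.
\end{equation}

\subsection{}\label{alg}
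For $\lambda\in P^+$ let $V(\lambda)$ be the simple module of highest weight $\lambda$, with a fixed highest weight vector $v_\lambda$. We use the realisation of the algebras given in \cite[\S2.7]{Gr}:
\[
\TP=\bigoplus_{d\ge0}\ \bigoplus_{\substack{\lambda,\mu\in P^+\\ \mu-\lambda\in\Psi^{(d)}}}\Hom_\g\bigl(V(\mu),T^d(\g)\otimes V(\lambda)\bigr),\qquad fg=(1\otimes f)\circ g,
\]
where the product is zero if the maps are not composable. Replacing $T(\g)$ by $S(\g)$ gives the quotient algebra $\SP$.

Let $M$ be a finite dimensional $\g$-module. The \emph{leading term} of $f\in\Hom_\g(V(\mu),M\otimes V(\lambda))$ is the vector $v\in M_{\mu-\lambda}$ such that $v\otimes v_\lambda$ is the component of $f(v_\mu)$ in $M\otimes V(\lambda)_\lambda$. By \cite{PRV} (see also \cite[\S\S2.1, 2.5]{Gr}), taking leading terms is an isomorphism
\begin{equation}\label{PRV}
\Hom_\g(V(\mu),M\otimes V(\lambda))\cong\{v\in M_{\mu-\lambda}:e_i^{\lambda(h_i)+1}v=0\text{ for all }i\in I\}.
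\end{equation}

\subsection{}\label{quiver}
The quiver $\Delta_\Psi$ has vertex set $P^+$. It has one arrow $\lambda\leftarrow\lambda+\beta$ for each $\beta\in\Psi$ such that $\lambda(h_i)\ge\varepsilon_i(\beta)$ for all $i$. The following is proved in \cite{CG,Gr} for $\Psi\subset R^+$; see \ref{pfq} for the general case.

\begin{prop}
The space $\Hom_\g(V(\lambda+\beta),\g\otimes V(\lambda))$ attached to an arrow is one-dimensional. Any choice of non-zero vectors in these spaces identifies $\TP$ with the path algebra $\bc\Delta_\Psi$. The kernel of $\TP\to\SP$ is generated by the spaces
\[
\RR_\Psi(\lambda,\lambda+\eta)=\Hom_\g\bigl(V(\lambda+\eta),{\textstyle\bigwedge^2}\g\otimes V(\lambda)\bigr),\qquad \eta\in\Psi^{(2)},\quad\lambda,\lambda+\eta\in P^+.
\]
\end{prop}

\subsection{}\label{main}
Fix $\eta\in\Psi^{(2)}$ and put
\[
\beta'=\eta-\beta,\qquad\Psi_\eta=\{\beta\in R:\beta'\in R\}\subset\Psi,\qquad m_\eta=|\Psi_\eta|.
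\]
For $\lambda\in P^+$, let $\Pl$ be the set of $\beta\in\Psi_\eta$ such that $\bp_\beta=(\lambda\leftarrow\lambda+\beta\leftarrow\lambda+\eta)$ is a path in $\Delta_\Psi$, and let $t_{\lambda,\eta}=|\Pl|$. Set $\bp_\beta=0$ for $\beta\in\Psi_\eta\setminus\Pl$. We often abbreviate $m_\eta$, $t_{\lambda,\eta}$, $\RR_\Psi(\lambda,\lambda+\eta)$ to $m$, $t$, $\RR$.

The next notions come from \cite[\S1.7]{Gr}. The set $\Psi$ is \emph{regular} if $t_{\lambda,\eta}\in\{0,m_\eta\}$ for all $\lambda$ and $\eta$. For $t>1$, the space $\RR$ is \emph{generic} if it meets the span of every set of paths in the smallest possible dimension. Equivalently, any $t-\dim\RR$ of the paths are linearly independent modulo $\RR$. For $t=1$ the convention is that $\RR$ is generic if and only if $\RR\neq0$. Let
\[
\NN_\eta=\{\lambda\in P^+:t_{\lambda,\eta}>0\text{ and }\RR_\Psi(\lambda,\lambda+\eta)\text{ is not generic}\}.
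\]

\begin{thm}\label{thm1}
Let $\g$ be any simple Lie algebra, $\Psi$ any extremal set, $\eta\in\Psi^{(2)}$ and $\lambda\in P^+$.
\begin{enumerate}[{\rm(i)}]
\item If $t_{\lambda,\eta}>1$, then $\dim\RR_\Psi(\lambda,\lambda+\eta)=\lfloor t_{\lambda,\eta}/2\rfloor$. If $t_{\lambda,\eta}=1$, the unique path is a relation if and only if $m_\eta$ is even and $\Psi_\eta$ is a chain for $\le$.
\item If $t_{\lambda,\eta}>1$, then $\RR_\Psi(\lambda,\lambda+\eta)$ is generic if and only if the numbers $c(\lambda+\beta)$, $\beta\in\Pl$, are pairwise distinct. This always holds when $t_{\lambda,\eta}=2,3$.
\item Suppose that $\Psi_\eta$ is a chain. If $m_\eta$ is even, then $\NN_\eta=\emptyset$. If $m_\eta$ is odd, then $\NN_\eta=\{\lambda:t_{\lambda,\eta}=1\}$, and for $m_\eta>1$ this set lies in an affine hyperplane.
\item Otherwise $\Psi_\eta$ contains exactly one incomparable pair, which has the form $\{\delta,\delta'\}$. Let $H_\eta$ be the affine function $\lambda\mapsto c(\lambda+\delta)-c(\lambda+\delta')$. Then $\NN_\eta$ is infinite and
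\[
\NN_\eta=\{\lambda\in P^+:H_\eta(\lambda)=0,\text{ and either }t_{\lambda,\eta}=1\text{ or }\delta,\delta'\in\Pl\}.
\]
\end{enumerate}
\end{thm}

Thus for $m_\eta>1$ the set $\NN_\eta$ always lies in one hyperplane. If moreover $\Psi$ is regular, then $\NN_\eta$ is empty or consists of all $\lambda\in P^+$ on that hyperplane with $t_{\lambda,\eta}>0$. Together with Proposition~\ref{quiver}, this is the statement of \cite[Theorem~2]{Gr} for all types. (The condition $t_{\lambda,\eta}>0$, which is part of the definition of $\NN_\eta$, is left implicit there.)

\subsection{}\label{expl}
We now fix the arrows. Lusztig's canonical basis of the adjoint representation (see \cite[\S\S3, 4]{Ge}) contains root vectors $x_\beta$ such that $[e_i,x_\beta]=(\varphi_i(\beta)+1)x_{\beta+\alpha_i}$ whenever $\beta+\alpha_i\in R$, and $(\ad e_i)^2x_{-\alpha_i}=2x_{\alpha_i}$. Put $e_\beta=(\beta,\beta)x_\beta$. If $\beta+\alpha_i\in R$, then $(\varphi_i(\beta)+1)(\beta,\beta)=\varepsilon_i(\beta)(\beta+\alpha_i,\beta+\alpha_i)$ by \cite[\S25.1]{Hu}. Hence
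\begin{equation}\label{basis}
[e_i,e_\beta]=\varepsilon_i(\beta)e_{\beta+\alpha_i}\quad(\beta+\alpha_i\in R),\qquad(\ad e_i)^2e_{-\alpha_i}=2e_{\alpha_i}.
\end{equation}
We identify the arrow $\lambda\leftarrow\lambda+\beta$ with the homomorphism whose leading term is $\ZZ_\beta(\lambda)e_\beta$, where
\begin{equation}\label{Z}
\ZZ_\beta(\lambda)=\prod_{\alpha\in R^+}\prod_{k=1}^{\varepsilon_\alpha(\beta)}\bigl(\lambda+\rho-\tfrac k2\alpha,\alpha\bigr).
\end{equation}
This number is non-zero by Lemma~\ref{nonv}. For $\beta\in\Psi_\eta$ put
\begin{equation}\label{y}
\begin{split}
y_\beta&=\hf c(\lambda+\beta)-\tfrac14\bigl(c(\lambda)+c(\lambda+\eta)\bigr)
=(\lambda+\rho,\beta-\hf\eta)+\hf(\beta,\beta)-\tfrac14(\eta,\eta),\\
z_\beta&=y_\beta(y_\beta+1).
\end{split}
\end{equation}
Let $R_\eta=R\cap(\Psi_\eta-\Psi_\eta)$ and $R_\eta^+=R_\eta\cap R^+$. Call $\eta$ \emph{special} if $\g$ is of type $C$ and $m_\eta=6$. If $\eta$ is not special, set
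\[
\nu_\beta=\bigl(1,z_\beta,\dots,z_\beta^{\lceil m_\eta/2\rceil-1}\bigr).
\]
If $\eta$ is special, set $\nu_\beta=d_\beta\,(1,\tilde z_\beta,\tilde z_\beta^2)$, where $\tilde z_\beta=y_\beta(y_\beta-\hf)$ and
\[
d_\beta=\prod_{\alpha\in R_\eta^+,\ (\alpha,\beta)=0}\bigl((\lambda+\rho,\alpha^\vee)-1\bigr)\prod_{\alpha\in R_\eta^+,\ (\alpha,\beta)<0}\frac{1-(\lambda+\rho,\alpha^\vee)}{1+(\lambda+\rho,\alpha^\vee)}.
\]

\begin{thm}\label{thm2}
With this choice of arrows, for all $\g$, $\Psi$, $\eta\in\Psi^{(2)}$ and $\lambda,\lambda+\eta\in P^+$,
\begin{equation}\label{rel}
\RR_\Psi(\lambda,\lambda+\eta)=\Bigl\{\sum_{\beta\in\Psi_\eta}a_\beta\bp_\beta\ :\ a_\beta\in\bc,\ \sum_{\beta\in\Psi_\eta}a_\beta\nu_\beta=0\Bigr\}.
\end{equation}
\end{thm}

For $m_\eta=2$ we obtain commutativity relations and zero relations. More generally, if $\eta$ is not special and the $z_\beta$ are distinct, then $\RR$ is spanned by the divided differences
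\[
\sum_{\beta\in B}\ \prod_{\gamma\in B\setminus\{\beta\}}(z_\beta-z_\gamma)^{-1}\,\bp_\beta,\qquad B\subset\Psi_\eta,\quad|B|=\lceil m_\eta/2\rceil+1.
\]

\begin{rem}
Theorem~\ref{thm1} does not extend to all the algebras of \cite{CKR}, where the adjoint representation is replaced by an arbitrary module. Take the $\lie{sl}_3$-module $S^4\bc^3$ and the face corresponding to $S^4\bc^2$. By Pieri's rule there are three paths from the partition $(7,3)$ to $(2)$. They satisfy two independent relations, since $\bigwedge^2S^4\bc^3$ has the constituents $(7,1)$ and $(5,3)$.
\end{rem}

\subsection{}\label{herm}
Suppose that $\alpha_i$ has coefficient one in $\theta$, and let $\Psi$ be defined by $\xi=\varpi_i$. Then $\lie n=\bigoplus_{\beta\in\Psi}\g_\beta$ is the abelian nilradical of a parabolic subalgebra $\lie l\oplus\lie n$. The corresponding flag variety $X$ of the simply connected group is an irreducible compact Hermitian symmetric space, and all such spaces arise in this way. Let $\widehat\Delta_\Psi$ be the quiver whose vertices are the $\lambda\in P$ with $\lambda(h_j)\ge0$ for $j\ne i$, with an arrow $\lambda\leftarrow\lambda+\beta$, $\beta\in\Psi$, whenever $\lambda(h_j)\ge\varepsilon_j(\beta)$ for all $j\neq i$.

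\begin{cor}
The category of homogeneous vector bundles on $X$ is equivalent to the category of finite dimensional right modules over the path algebra of $\widehat\Delta_\Psi$ with the relations given by the right-hand side of \eqref{rel}.
\end{cor}

As usual, a module is understood to be the sum of its components at the vertices.

\section{Sums of two roots in an extremal set}\label{ROOTS}

\subsection{}\label{conj}
The first lemma controls the signs of our root vectors when $\xi$ is not dominant.

\begin{lem}
There are an element $w$ of the Weyl group and an inner automorphism $\dot w$ of $\g$ lifting it, such that $w\xi\in P^+$, $w(R^+\cap\xi^\perp)\subset R^+$ and $\dot we_\beta=e_{w\beta}$ for all $\beta\in\Psi$.
\end{lem}
\begin{proof}
Suppose that $\xi(h_i)<0$ and let $\beta\in\Psi$. Then $\beta-\alpha_i\notin R\cup\{0\}$, so $[f_i,e_\beta]=0$. Hence $\exp(\ad e_i)\exp(-\ad f_i)\exp(\ad e_i)$ sends $e_\beta$ to $(\ad e_i)^ke_\beta/k!$, where $k=\varepsilon_i(\beta)$. By \eqref{basis} this is $e_{s_i\beta}$. Also $s_i(R^+\cap\xi^\perp)\subset R^+$, because $\alpha_i\notin\xi^\perp$. Replace $\xi$ by $s_i\xi$ and repeat.
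\end{proof}

In type $C$ the lemma has the following consequence. There are weights $\kappa_1,\dots,\kappa_p$ with $(\kappa_r,\kappa_s)=\hf\delta_{rs}$ and $\kappa_r-\kappa_s\in R^+$ for $r<s$, such that
\begin{equation}\label{typeC}
\Psi=\{\beta_{rs}=\kappa_r+\kappa_s:1\le r\le s\le p\}.
\end{equation}
The roots $\kappa_r-\kappa_s$ are those of a subalgebra $\lie{gl}_p$. The $\lie{gl}_p$-module $\bigoplus_{\beta\in\Psi}\g_\beta$ is isomorphic to $S^2\bc^p$, with $e_{\beta_{rs}}$ corresponding to the product $w_rw_s$ of standard basis vectors. Indeed, for dominant $\xi$ this follows from the usual coordinates on $R$ and from \eqref{basis}, and $\dot w^{-1}$ transports it to the general case.

\subsection{}\label{class}
We call $\eta$ \emph{orthogonal} if $m\ge3$, $(\eta,\eta)=4$, and there are orthonormal vectors $\zeta_1,\dots,\zeta_n\in\eta^\perp$, $n=\lfloor m/2\rfloor$, such that $\Psi_\eta$ consists of the long roots $\hf\eta\pm\zeta_k$ and, if $m$ is odd, the short root $\hf\eta$.

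\begin{lem}
In type $G_2$ the set $\Psi$ contains no short root. In every type, one of the following holds:
\begin{enumerate}[{\rm(a)}]
\item $m=1$;
\item $m=2$ and $\Psi_\eta=\{\beta,\beta'\}$, where $(\beta,\beta')=1$ and at least one of $\beta,\beta'$ is long;
\item $\eta$ is orthogonal;
\item $\g$ is of type $C$, $m=4$ and $\eta=2\kappa_r+\kappa_s+\kappa_u$ with $r,s,u$ distinct;
\item $\eta$ is special, and is a sum of four distinct $\kappa_r$.
\end{enumerate}
\end{lem}
\begin{proof}
A short root of $G_2$ is one third of a sum of two long roots, so it lies on no proper face. In type $C$ the list follows from \eqref{typeC}.

Suppose that $\g$ is of type $B$ or $F_4$ and that $\Psi_\eta$ contains a short root. In standard orthonormal coordinates $\epsilon_j$ we may take this root to be $\epsilon_1$. By \eqref{face}, all $\epsilon_1\pm\epsilon_j$, $j>1$, lie in $\Psi$. So $\xi$ is a positive multiple of $\epsilon_1$ and $\Psi=\{\epsilon_1\}\cup\{\epsilon_1\pm\epsilon_j:j>1\}$. Then $\eta$ is $2\epsilon_1\pm\epsilon_j$ or $2\epsilon_1$, which gives (b) or (c).

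It remains to consider the case where all roots in $\Psi_\eta$ are long. Then $(\beta,\beta')=\hf(\eta,\eta)-2$ is independent of $\beta\in\Psi_\eta$, and it is non-negative since $\eta\notin R\cup\{0\}$. If $\gamma\in\Psi_\eta\setminus\{\beta,\beta'\}$, then
\[
2+(\gamma,\gamma')=(\gamma,\eta)=(\gamma,\beta)+(\gamma,\beta')\le2.
\]
So $(\beta,\beta')>0$ gives (a) or (b). If $(\beta,\beta')=0$, then $(\gamma,\beta)=1$ for all such $\gamma$, so the unit vectors $\beta-\hf\eta$ and $\gamma-\hf\eta$ are orthogonal. To obtain (c) we must check that $m>2$. After conjugation, $\beta=\theta$ and $\beta'$ is the highest root of a component of $R\cap\theta^\perp$. Let $\alpha_i$ be a simple root outside this component and adjacent to it. Then $(\alpha_i,\beta)>0>(\alpha_i,\beta')$, so $\beta-\alpha_i\in\Psi_\eta$. This root differs from $\beta'$, because $\beta-\beta'$ has square length $4$.
\end{proof}

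\begin{cor}
If $\Psi_\eta$ is not a chain, then $m$ is even, $m\ge4$, and there is exactly one incomparable pair. This pair has the form $\{\delta,\delta'\}$.
\end{cor}
\begin{proof}
In each case of the lemma, $\beta-\gamma$ is a root for $\beta,\gamma\in\Psi_\eta$ with $\gamma\ne\beta,\beta'$. In case (b), $\beta-\beta'$ is a root too. So an incomparable pair has the form $\{\delta,\delta'\}$, and $m>2$. Any other $\gamma\in\Psi_\eta$ lies above both of $\delta,\delta'$ or below both, and $\gamma'$ lies on the opposite side. Thus $\gamma$ and $\gamma'$ are distinct and comparable.
\end{proof}

\subsection{}\label{nonv}
The polynomials \eqref{Z} detect the arrows.

\begin{lem}
For $\lambda\in P^+$ and $\beta\in\Psi$, there is an arrow $\lambda\leftarrow\lambda+\beta$ if and only if $\ZZ_\beta(\lambda)\neq0$.
\end{lem}
\begin{proof}
We have $\ZZ_\beta(\lambda)\ne0$ if and only if $(\lambda+\rho,\alpha^\vee)>\varepsilon_\alpha(\beta)$ for all $\alpha\in R^+$. For simple $\alpha$ these inequalities define the arrow. Assume that the arrow exists, so that $\lambda+\beta\in P^+$, and let $\alpha$ be non-simple. If $\varphi_\alpha(\beta)=0$, the inequality reads $(\lambda+\beta+\rho,\alpha^\vee)>0$, which is true. Otherwise $\varepsilon_\alpha(\beta)\le1$, since $\beta$ is not a short root of $G_2$, whereas $(\lambda+\rho,\alpha^\vee)\ge2$.
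\end{proof}

\subsection{}\label{local}
For $\beta\in\Psi_\eta$, let $L_\beta=L_\beta(\lambda)$ be the product of those factors of $\ZZ_\beta(\lambda)\ZZ_{\beta'}(\lambda+\beta)$ which correspond to roots $\alpha\in R_\eta^+$.

\begin{lem}
We have $\ZZ_\beta(\lambda)\ZZ_{\beta'}(\lambda+\beta)=K(\lambda)L_\beta(\lambda)$, where the polynomial $K$ does not depend on $\beta\in\Psi_\eta$. If $t_{\lambda,\eta}>0$, then $K(\lambda)\ne0$ and $\Pl=\{\beta\in\Psi_\eta:L_\beta(\lambda)\ne0\}$.
\end{lem}
\begin{proof}
Let $\alpha\in R^+\setminus R_\eta$. Write $\varepsilon,\varphi$ and $\varepsilon',\varphi'$ for the values of $\varepsilon_\alpha,\varphi_\alpha$ at $\beta$ and at $\beta'$. Since $\beta\pm\alpha\notin\Psi_\eta$, \eqref{face} gives $\varepsilon\varphi'=\varphi\varepsilon'=0$. As $\varphi\varepsilon'=0$, the contribution of $\alpha$ to our product is
\[
\prod_{k=1}^{\varepsilon+\varepsilon'}\bigl(\lambda+\rho-\tfrac k2\alpha,\alpha\bigr).
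\]
We claim that $\varepsilon+\varepsilon'$ is independent of $\beta$. This is clear for $m\le2$, so let $m\ge3$. Suppose that $\varepsilon\varphi>0$. Then $\beta\pm\alpha\in\Psi$, so $\beta$ is short. Also $\varepsilon'=\varphi'=0$, so $\beta\ne\beta'$. Hence we are in case (d) or (e) of Lemma~\ref{class}, with $\beta=\beta_{rs}$ and $\alpha=\pm(\kappa_r-\kappa_s)$. This root lies in $R_\eta$, a contradiction. So $\varepsilon\varphi=0$, and likewise $\varepsilon'\varphi'=0$. Therefore $(\varepsilon+\varepsilon')(\varphi+\varphi')=0$, whence $\varepsilon+\varepsilon'=\max(0,-(\eta,\alpha^\vee))$. The last assertion follows from Lemma~\ref{nonv}.
\end{proof}

\subsection{}\label{mono}
Finally, we compare the numbers \eqref{y}.

\begin{lem}
Let $\lambda\in P^+$ and let $\gamma<\beta$ be elements of $\Psi_\eta$ with $y_\beta=y_\gamma$. Then $\beta$ is short, $\gamma$ is long, $\beta-\gamma$ is a simple root, and neither $\beta$ nor $\gamma$ lies in $\Pl$.
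\end{lem}
\begin{proof}
We have $0<(\lambda+\rho,\beta-\gamma)=\hf(\gamma,\gamma)-\hf(\beta,\beta)$. So $\gamma$ is long, $\beta$ is short, $\g$ is not of type $G_2$, and both sides equal $\hf$. As $(\rho,\alpha_j)\ge\hf$ for all $j$, it follows that $\beta-\gamma$ is a short simple root $\alpha_i$ with $\lambda(h_i)=0$. Comparing lengths gives $(\beta,\alpha_i)=0$. Thus $\varepsilon_i(\beta)=\varphi_i(\beta)>0$, and clearly $\varepsilon_i(\gamma)>0$.
\end{proof}

\section{Relations and the Casimir operator}\label{RELS}

\subsection{}\label{pfq}
We first prove Proposition~\ref{quiver}. By complete reducibility,
\[
\Hom_\g(V(\mu),T^d(\g)\otimes V(\lambda))=\bigoplus_{\lambda=\mu_0,\mu_1,\dots,\mu_d=\mu}\ \bigotimes_{k=1}^d\Hom_\g(V(\mu_k),\g\otimes V(\mu_{k-1})).
\]
If $\mu-\lambda\in\Psi^{(d)}$, then by \eqref{face} and \eqref{PRV} the non-zero summands are one-dimensional and correspond to the paths of $\Delta_\Psi$. The kernel of $T^d(\g)\to S^d(\g)$ is the sum of the submodules $T^a(\g)\otimes\bigwedge^2\g\otimes T^{d-2-a}(\g)$. The assertion about relations follows by applying the exact functor $\Hom_\g(V(\mu),-\otimes V(\lambda))$ and decomposing in the same way.\qed

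\subsection{}\label{Y}
The space $E=(\g\otimes\g)_\eta$ has the basis $b_\beta=e_{\beta'}\otimes e_\beta$, $\beta\in\Psi_\eta$. Let $\sigma$ be the flip of the tensor factors, so that $\sigma b_\beta=b_{\beta'}$, and let $E^\pm$ be its eigenspaces. Write $\bar v$ for the image of $v\in E$ in $S^2(\g)$.

Choose $X_\alpha\in\g_\alpha$ with $(X_\alpha,X_{-\alpha})=1$. The Casimir tensor $\Omega$ acts on $E$ by
\[
\Omega b_\beta=(\beta,\beta')b_\beta+Nb_\beta+\sigma N\sigma b_\beta,\qquad N=\sum_{\alpha\in R^+}X_\alpha\otimes X_{-\alpha}.
\]
Here $Nb_\beta$ is a combination of the $b_\gamma$ with $\beta-\gamma\in R^+$. Define $Y\in\operatorname{End}E$, depending on $\lambda$, by
\[
Yb_\beta=y_\beta b_\beta-Nb_\beta.
\]
Then
\begin{equation}\label{YY}
Y+\sigma Y\sigma=-\Omega,\qquad\Omega E^-=0.
\end{equation}
The first identity holds because $y_\beta+y_{\beta'}=-(\beta,\beta')$. For the second, note that the pairing of $\Omega(a\otimes b)$ with $u\otimes v$ is $-(u,[a,[b,v]])$. This is symmetric in $a,b$ when $[a,b]=0$.

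Regard $\lambda$ as a variable. The $y_\beta$ are distinct non-constant polynomials, so $Y$ has a unique eigenvector
\[
\Pi_\beta\in b_\beta+\operatorname{span}\{b_\gamma:\gamma<\beta\}
\]
with eigenvalue $y_\beta$. Its coefficients are found recursively, and their denominators are products of the $y_\beta-y_\gamma$, $\gamma<\beta$. At any $\lambda$ where these differences are non-zero, $\Pi_\beta$ is defined and is still the only eigenvector of this form. By Lemma~\ref{mono}, this applies to every $\lambda\in P^+$ with $\beta\in\Pl$.

The next lemma is a form of the equation of \cite{ABRR}.

\begin{lem}
If $\beta\in\Pl$, then the leading term of $\bp_\beta$ is $K(\lambda)L_\beta\Pi_\beta$.
\end{lem}
\begin{proof}
Let $v\in\g\otimes\g\otimes V(\lambda)$ be the image of $v_{\lambda+\eta}$ under $\bp_\beta$, and let $v^\circ\in E$ be the leading term. The arrow $\lambda+\beta\leftarrow\lambda+\eta$ sends $v_{\lambda+\eta}$ to $\ZZ_{\beta'}(\lambda+\beta)e_{\beta'}\otimes v_{\lambda+\beta}$ plus tensors whose first factor has weight greater than $\beta'$. So by Lemma~\ref{local}, $v^\circ$ is $KL_\beta b_\beta$ plus a combination of the $b_\gamma$, $\gamma<\beta$. It remains to show that $Yv^\circ=y_\beta v^\circ$.

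The Casimir tensor in the last two factors multiplies $v$ by $\hf(c(\lambda+\beta)-c(\lambda)-c(\theta))$. We compute the component of $\Omega_{23}v$ along $v_\lambda$ in a second way, using superscripts for the tensor factors. The Cartan part acts on $v^\circ$ by $b_\gamma\mapsto(\lambda,\gamma)b_\gamma$. For $\alpha>0$ the term $X_\alpha^{(2)}X_{-\alpha}^{(3)}$ contributes nothing. Since $X_\alpha v=0$, the terms $X_{-\alpha}^{(2)}X_\alpha^{(3)}$ contribute
\[
-Nv^\circ-\sum_{\alpha>0}(X_{-\alpha}X_\alpha)^{(2)}v^\circ.
\]
Now $\sum_{\alpha>0}X_{-\alpha}X_\alpha$ acts on $e_\gamma$ by $\hf(c(\theta)-c(\gamma))$. So $v^\circ$ is an eigenvector of the operator
\[
b_\gamma\mapsto\hf\bigl(c(\lambda+\gamma)-c(\lambda)-c(\theta)\bigr)b_\gamma-Nb_\gamma,
\]
with eigenvalue equal to its diagonal entry at $\beta$. This operator differs from $Y$ by a scalar.
\end{proof}

Consequently, when $t>0$,
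\begin{equation}\label{crit}
\sum_{\beta\in\Pl}a_\beta\bp_\beta\in\RR\iff\sum_{\beta\in\Pl}a_\beta L_\beta\bar\Pi_\beta=0.
\end{equation}

\subsection{}\label{bound}
Equation \eqref{YY} gives an upper bound for the number of relations.

\begin{lem}
If $t$ is even, or if $y_\beta\ne0$ for all $\beta\in\Pl$, then $\dim\RR\le\lfloor t/2\rfloor$.
\end{lem}
\begin{proof}
Let $W$ be the span of the $\Pi_\beta$, $\beta\in\Pl$. It is stable under $Y$. It is the space \eqref{PRV} for $M=\g\otimes\g$, so it is also stable under $\sigma$, and $\RR\cong W\cap E^-$. By \eqref{YY}, $Y$ maps $W\cap E^-$ into $W\cap E^+$. Hence $2\dim\RR\le t+k$, where $k=\dim(W\cap E^-\cap\ker Y)$.

If no $y_\beta$, $\beta\in\Pl$, vanishes, then $k=0$. It suffices to show that $k\le1$ in general. If $\dim(W\cap\ker Y)>1$, then Lemma~\ref{mono} and Corollary~\ref{class} show that $W\cap\ker Y$ is spanned by $\Pi_\delta,\Pi_{\delta'}$, with $\delta,\delta'$ incomparable. The vector $\Pi_\delta$ involves $b_\delta$ but not $b_{\delta'}$, so it is not in $E^-$.
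\end{proof}

\subsection{}\label{red}
For every non-special $\eta$ we shall establish the following identity of rational functions of $\lambda$:
\begin{equation}\label{G}
L_\beta\bar\Pi_\beta=G(z_\beta)\qquad\text{for all }\beta\in\Psi_\eta.
\end{equation}
Here $G(z)$ is a polynomial of degree less than $\lceil m/2\rceil$, independent of $\beta$, whose coefficients are polynomial functions of $\lambda$ with values in $S^2(\g)_\eta$.

\begin{prop}
Suppose that $\eta$ is not special and that \eqref{G} holds. Let $\lambda\in P^+$ with $t>0$, and put $Z=\{z_\gamma:\gamma\in\Psi_\eta\setminus\Pl\}\subset\bc$.
\begin{enumerate}[{\rm(i)}]
\item If $|Z|\ge\lceil m/2\rceil$, then \eqref{rel} holds and every path lies in $\RR$.
\item Suppose that $|Z|=\lceil m/2\rceil-\lceil t/2\rceil$, that $z_\beta\notin Z$ for $\beta\in\Pl$, and that the hypothesis of Lemma~\ref{bound} holds. Then \eqref{rel} holds and $\dim\RR=\lfloor t/2\rfloor$. For $t=2$ the space $\RR$ is generic. For $t>2$ it is generic if and only if the $z_\beta$, $\beta\in\Pl$, are distinct.
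\end{enumerate}
\end{prop}
\begin{proof}
We claim that $G$ vanishes on $Z$. Let $\gamma\in\Psi_\eta\setminus\Pl$, so that $L_\gamma(\lambda)=0$. If $\Pi_\gamma$ is defined at $\lambda$, then $G(z_\gamma)=0$ by \eqref{G}. Otherwise $y_\gamma=y_\delta$ for some $\delta<\gamma$. By Lemma~\ref{mono}, $\delta$ is long and does not lie in $\Pl$. As $\delta$ is long, the same lemma shows that $\Pi_\delta$ is defined at $\lambda$. So $G(z_\gamma)=G(z_\delta)=0$.

Let $\RR'$ be the right-hand side of \eqref{rel}. If $\sum a_\beta\nu_\beta=0$, then $\sum a_\beta G(z_\beta)=0$. The claim and \eqref{crit} now give $\RR'\subset\RR$. Put $g(z)=\prod_{s\in Z}(z-s)$. Eliminating the $a_\gamma$ with $\gamma\notin\Pl$, we find that $\RR'$ consists of the sums $\sum_{\beta\in\Pl}a_\beta\bp_\beta$ such that
\[
\sum_{\beta\in\Pl}a_\beta\,g(z_\beta)z_\beta^k=0,\qquad0\le k<\lceil m/2\rceil-|Z|.
\]
In (i) there are no equations. In (ii) there are $\lceil t/2\rceil$ of them, so $\dim\RR'\ge\lfloor t/2\rfloor$, and Lemma~\ref{bound} gives $\RR'=\RR$ with the stated dimension. Genericity means that all maximal minors of this system are non-zero. Up to the non-zero factors $g(z_\beta)$, these minors are Vandermonde determinants.
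\end{proof}

\section{First examples}\label{FEX}

\subsection{}\label{m1}
If $m=1$, then $E^-=0$ and so $\RR=0$. This agrees with \eqref{rel}, since $\nu_\beta=(1)$. Identity \eqref{G} is trivial in this case.

\subsection{}\label{m2}
Let $m=2$. Write $\Psi_\eta=\{\beta,\beta'\}$ with $\alpha=\beta-\beta'\in R^+$.

\begin{prop}
Formula \eqref{rel} holds. Thus $\RR$ is spanned by $\bp_\beta-\bp_{\beta'}$, and it is one-dimensional and generic whenever $t>0$.
\end{prop}
\begin{proof}
The operator $\Omega$ has diagonal entries $(\beta,\beta')=1$ and kills $E^-$, so $\Omega=1+\sigma$ and $Nb_\beta=b_{\beta'}$. With $d=y_\beta-y_{\beta'}$ we get $\Pi_{\beta'}=b_{\beta'}$ and $\Pi_\beta=b_\beta-d^{-1}b_{\beta'}$. Put $x=(\lambda+\rho,\alpha)$. Since $R_\eta^+=\{\alpha\}$, the definitions give
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{cc|ccc}
\beta&\beta'&d&L_\beta&L_{\beta'}\\\hline
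\text{long}&\text{long}&x&x&x-1\\
\text{long}&\text{short}&x+\hf&x+\hf&x-\hf\\
\text{short}&\text{long}&x-\hf&(x-\hf)^2(x-1)&(x-\hf)(x-1)(x-\tfrac32)
\end{array}
\]
In each row $L_\beta(1-d^{-1})=L_{\beta'}$. So \eqref{G} holds with the constant polynomial $G=L_{\beta'}e_\beta e_{\beta'}$. Apply part (i) of Proposition~\ref{red} if $t=1$, and part (ii) if $t=2$.
\end{proof}

\section{A recursion for the eigenvectors}\label{REC}

\subsection{}\label{setup}
Choose a total order $\succ$ on $\Psi_\eta$ which is reversed by $\beta\mapsto\beta'$ and satisfies $\beta\succ\gamma$ whenever $\beta-\gamma\in R^+$. A generic linear function which is positive on $R^+$ provides one. With $n=\lfloor m/2\rfloor$, list the elements of $\Psi_\eta$ as
\begin{equation}\label{order}
\beta_1\succ\dots\succ\beta_n\succ\beta_0\succ\beta_{-n}\succ\dots\succ\beta_{-1},\qquad\beta_{-k}=\beta_k',
\end{equation}
where $\beta_0$ is omitted if $m$ is even. A subscript $\beta_k$ will sometimes be shortened to $k$.

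We shall see that for $m\ge3$ the operator $\Omega$ has the form
\begin{equation}\label{rankone}
\Omega=\hbar(1+\sigma)-Q,\qquad Qb_\beta=\tau_\beta q,\qquad q=\sum_\gamma\omega_\gamma\tau_\gamma^{-1}b_\gamma,
\end{equation}
with non-zero constants $\hbar$, $\tau_\gamma=\tau_{\gamma'}$ and $\omega_\gamma=\omega_{\gamma'}$. In this section we assume \eqref{rankone}. Comparing diagonal entries gives
\begin{equation}\label{omega}
\omega_k=y_k+y_{-k}+\hbar\quad(k\neq0),\qquad\omega_0=2(y_0+\hbar).
\end{equation}
Define rational functions of $\lambda$ by
\begin{equation}\label{f}
F_\beta=\frac{r_\beta\,\omega_\beta}{\tau_\beta}\prod_{\gamma\prec\beta}(y_\beta-y_\gamma)\prod_{\gamma\succ\beta,\ \gamma\ne\beta'}(y_\beta+y_{\gamma'}+\hbar),
\end{equation}
where $r_\beta$ is given by the table
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc}
&\beta\succeq\beta'&\beta\prec\beta'\\\hline
m\text{ even}&y_\beta^{-1}&2\\
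m\text{ odd}&1&2(y_\beta+\hbar)
\end{array}
\]

\subsection{}\label{key}
The following is our main computation.

\begin{prop}
There is a polynomial $G_0(z)$ of degree less than $\lceil m/2\rceil$, whose coefficients are polynomial functions of $\lambda$ with values in $S^2(\g)_\eta$, such that
\[
F_\beta\bar\Pi_\beta=G_0\bigl(y_\beta(y_\beta+\hbar)\bigr)\qquad\text{for all }\beta\in\Psi_\eta.
\]
\end{prop}
\begin{proof}
We work over the field of rational functions of $\lambda$. Put $\epsilon=m-2n\in\{0,1\}$ and
\[
\chi(u)=\det(u-Y)=\prod_\gamma(u-y_\gamma),\qquad\Phi(u)=\chi(u)(u-Y)^{-1}q.
\]
Then $\Phi$ is a polynomial in $u$, and $(y_\beta-Y)\Phi(y_\beta)=0$. So $\Phi(y_\beta)$ is a multiple of $\Pi_\beta$.

$1^\circ$. We determine the form of $\bar\Phi(u)$. By \eqref{YY} and \eqref{rankone}, with respect to $E=E^+\oplus E^-$,
\[
u-Y=\begin{pmatrix}u+\hbar-\hf Q&-B\\-A&u\end{pmatrix},
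\]
where $A,B$ are polynomial in $\lambda$ and independent of $u$. Let $M=u(u+\hbar)-BA-\hf uQ$, an operator on $E^+$. As $\dim E^+-\dim E^-=\epsilon$, block elimination gives $\chi(u)=u^{-\epsilon}\det M$. It also shows that the $E^+$-component of $(u-Y)^{-1}q$ is $uM^{-1}q$, since $q\in E^+$. So the $E^+$-component of $\Phi(u)$ is $u^{1-\epsilon}\adj(M)q$, where $\adj$ denotes the adjugate.

By Cramer's rule, $\adj(M)q$ does not change if multiples of $q$ are added to the columns of $M$. We may therefore drop the term $\hf uQ$. Letting $G_0(z)$ be the image of $\adj(z-BA)q$ in $S^2(\g)$, we obtain
\begin{equation}\label{sym}
\bar\Phi(u)=u^{1-\epsilon}G_0\bigl(u(u+\hbar)\bigr),\qquad\deg G_0<\dim E^+=\lceil m/2\rceil.
\end{equation}

$2^\circ$. We compute the coefficient of $b_\beta$ in $\Phi(y_\beta)$. Write $(u-Y)^{-1}q=\sum_\gamma\phi_\gamma\tau_\gamma^{-1}b_\gamma$. For $0\le k\le n$ put
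\[
S_k=1+\sum_{j=1}^k\phi_j,\qquad S_k'=S_n+\phi_0+\sum_{j=k+1}^n\phi_{-j},
\]
where $\phi_0=0$ if $m$ is even. The vector $Nb_\beta$ is the part of $\Omega b_\beta$ involving the $b_\gamma$ with $\gamma\prec\beta$. So by \eqref{rankone} the $\phi_\gamma$ satisfy
\begin{equation}\label{recur}
(u-y_k)\phi_k=\omega_kS_{k-1},\qquad(u-y_{-k})\phi_{-k}=\omega_kS_k'-\hbar\phi_k\qquad(1\le k\le n),
\end{equation}
and $(u-y_0)\phi_0=\omega_0S_n$ if $m$ is odd. Let
\[
\pi_\beta=\prod_{\gamma\succ\beta}\frac{u+y_{\gamma'}+\hbar}{u-y_\gamma}.
\]
The first equation in \eqref{recur} and \eqref{omega} give $S_k=S_{k-1}(u+y_{-k}+\hbar)/(u-y_k)$. Hence $\omega_kS_k=(u+y_{-k}+\hbar)\phi_k$ and
\begin{equation}\label{upper}
(u-y_\beta)\phi_\beta=\omega_\beta\pi_\beta\qquad(\beta\succeq\beta').
\end{equation}

Next put $U_k=(2u+\hbar)S_k'-\hbar S_k$, so that $U_{k-1}-U_k=(2u+\hbar)\phi_{-k}+\hbar\phi_k$. The second equation in \eqref{recur} gives
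\begin{equation}\label{U}
(u-y_{-k})\bigl((2u+\hbar)\phi_{-k}+\hbar\phi_k\bigr)=(2u+\hbar)\omega_kS_k'-\hbar(u+y_{-k}+\hbar)\phi_k=\omega_kU_k.
\end{equation}
Thus $U_{k-1}=U_k(u+y_k+\hbar)/(u-y_{-k})$. If $m$ is even, then $U_n=2uS_n$. If $m$ is odd, then
\[
U_n=\Bigl(2u+\frac{2(2u+\hbar)(y_0+\hbar)}{u-y_0}\Bigr)S_n=2(u+\hbar)\frac{u+y_0+\hbar}{u-y_0}\,S_n.
\]
In both cases $U_k=2(u+\epsilon\hbar)\pi_{-k}$ for $1\le k\le n$. Now let $\beta=\beta_{-k}$ and evaluate \eqref{U} at $u=y_\beta$, where $\phi_k$ has no pole. The factor $2y_\beta+\hbar$ cancels against the numerator of the factor $\gamma=\beta'$ in $\pi_\beta$. We obtain
\[
(\chi\phi_\beta)(y_\beta)=2\omega_\beta(y_\beta+\epsilon\hbar)\prod_{\gamma\prec\beta}(y_\beta-y_\gamma)\prod_{\gamma\succ\beta,\ \gamma\ne\beta'}(y_\beta+y_{\gamma'}+\hbar)\qquad(\beta\prec\beta').
\]
Together with \eqref{upper}, this shows that $\Phi(y_\beta)=y_\beta^{1-\epsilon}F_\beta\Pi_\beta$ for all $\beta$. Compare with \eqref{sym} and cancel the non-zero polynomial $y_\beta^{1-\epsilon}$.
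\end{proof}

\section{The orthogonal case}\label{ORT}
Let $\eta$ be orthogonal. We choose the numbering and the signs of the $\zeta_k$ so that $\beta_{\pm k}=\hf\eta\pm\zeta_k$ in \eqref{order}. Then $R_\eta^+$ consists of the $\zeta_j\pm\zeta_k$, $j<k$, and, for odd $m$, the $\zeta_k$. Put $x_k=(\lambda+\rho,\zeta_k)$. By \eqref{y},
\[
y_{\pm k}=\pm x_k\quad(1\le k\le n),\qquad y_0=-\hf.
\]

\subsection{}\label{signs}
We begin with the Casimir tensor.

\begin{lem}
The set $\Psi_\eta$ is the extremal set defined by $\eta$. Formula \eqref{rankone} holds with $\hbar=1$, all $\omega_\beta=1$, $\tau_{\pm k}=(-1)^{k-1}$ for $1\le k\le n$, and $\tau_0=(-1)^n/2$.
\end{lem}
\begin{proof}
The roots $\beta_{\pm1}$ are long and orthogonal, so $(\gamma,\eta)\le2$ for all $\gamma\in R$. Equality holds on $\Psi_\eta$. Conversely, if equality holds and $\gamma\ne\beta_{\pm1}$, then $(\gamma,\beta_{\pm1})=1$, and $\eta-\gamma=-s_{\beta_1}s_{\beta_{-1}}\gamma$ is a root. This proves the first assertion.

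By Lemma~\ref{conj} we may now assume that $\eta$ is dominant. Then $R\cap\eta^\perp$ is the root system of a standard Levi subalgebra, which preserves $U=\bigoplus_{\beta\in\Psi_\eta}\g_\beta$. A root in $\eta^\perp$ which is not in $R_\eta$ is orthogonal to $\Psi_\eta$, hence to $R_\eta$. So $R_\eta$ is a union of components of $R\cap\eta^\perp$, and its simple roots are among the $\alpha_i$. The corresponding subalgebra is $\lie{so}_m$, and the weights of $U$ show that $U$ is its vector representation.

Let $\langle\cdot,\cdot\rangle$ be a non-zero invariant symmetric form on $U$. The Casimir tensor of $\lie{so}_m$ acts on $U\otimes U$ as $\sigma-Q$, where $Q(a\otimes b)=\langle a,b\rangle q$ and $q$ is the tensor dual to the form. The rest of $\lie h$ contributes $(\hf\eta,\hf\eta)=1$, and the roots outside $R_\eta$ contribute nothing on $E$. This gives \eqref{rankone} with $\hbar=\omega_\beta=1$ and $\tau_\beta=\langle e_\beta,e_{\beta'}\rangle$.

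Scale the form so that $\tau_1=1$. If $\alpha_i=\zeta_k-\zeta_{k+1}$, then by \eqref{basis} the generator $e_i$ sends $e_{\beta_{k+1}}$ to $e_{\beta_k}$ and $e_{\beta_{-k}}$ to $e_{\beta_{-k-1}}$. Invariance gives $\tau_k+\tau_{k+1}=0$. If $m$ is odd and $\alpha_i=\zeta_n$, then $e_i$ sends $e_{\beta_0}$ to $e_{\beta_n}$ and $e_{\beta_{-n}}$ to $2e_{\beta_0}$. Hence $\tau_n+2\tau_0=0$.
\end{proof}

\subsection{}\label{ortL}
For a long root $\beta\in\Psi_\eta$, the contribution of the long roots of $R_\eta^+$ to $L_\beta$ is
\[
M_\beta=\prod_{\gamma\succ\beta}(y_\gamma-y_\beta-1)\prod_{\gamma\prec\beta}(y_\beta-y_\gamma),
\]
where $\gamma$ runs over the long roots in $\Psi_\eta\setminus\{\beta'\}$. The first product comes from $\ZZ_\beta(\lambda)$, with $\alpha=\gamma-\beta$. The second comes from $\ZZ_{\beta'}(\lambda+\beta)$, with $\alpha=\beta-\gamma$. So $L_\beta=M_\beta$ if $m$ is even. If $m$ is odd, the roots $\zeta_j$ contribute as well, and
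\[
L_k=x_k(x_k+\hf)M_k,\qquad L_{-k}=(x_k-\hf)(x_k-1)M_{-k},\qquad L_0=\prod_{j=1}^n(x_j-\hf)^2.
\]
The first product in $M_\beta$ has $k-1$ factors for $\beta=\beta_k$, and $2n-k-1$ factors for $\beta=\beta_{-k}$. Reversing their signs therefore multiplies it by $\tau_\beta$. Comparing with \eqref{f}, we find that $F_\beta=2L_\beta$ for every $\beta\in\Psi_\eta$, including $\beta_0$. By Proposition~\ref{key}, identity \eqref{G} holds with $G=\hf G_0$.

\subsection{}\label{ort}
It remains to see which paths are absent.

\begin{prop}
Let $\eta$ be orthogonal and $t>0$. Then \eqref{rel} holds and $\dim\RR=\lfloor t/2\rfloor$. If $t>1$, then $\RR$ is non-generic if and only if two of the $y_\beta$, $\beta\in\Pl$, coincide, and in that case $t\ge4$. If $t=1$, then $x_n=0$ for even $m$, and $x_n=\hf$ for odd $m$.
\end{prop}
\begin{proof}
The numbers $x_j\pm x_k$, $j<k$, are positive integers. If $m$ is odd, then $x_n\ge\hf$. If $m$ is even, we may exchange $\beta_n$ and $\beta_{-n}$ and so assume that $x_n\ge0$. Call $k<n$ \emph{tight} if $x_k=x_{k+1}+1$. The long roots $\alpha\in R_\eta^+$ with $(\lambda+\rho,\alpha)=1$ are the $\zeta_k-\zeta_{k+1}$ with $k$ tight, together with $\zeta_{n-1}+\zeta_n$ if $n-1$ is tight and $x_n=0$. By Lemma~\ref{local} and \ref{ortL}, the set $\Psi_\eta\setminus\Pl$ is the disjoint union of the following blocks:
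\begin{itemize}
\item $\{\beta_{-k},\beta_{k+1}\}$ for each tight $k$, enlarged by $\beta_{-n}$ if $k=n-1$ and $x_n=0$;
\item for odd $m$, the block $\{\beta_{-n}\}$ if $x_n=1$, and the block $\{\beta_{-n},\beta_0\}$ if $x_n=\hf$.
\end{itemize}
Put $s_\beta=|y_\beta+\hf|$, so that $z_\beta=s_\beta^2-\frac14$. We have
\[
s_1>s_{-1}\ge s_2>s_{-2}\ge\dots>s_{1-n}\ge s_n\ge s_{-n}\ge s_0,
\]
where the last term is present only for odd $m$. Here $s_{-k}=s_{k+1}$ exactly when $k$ is tight, $s_n=s_{-n}$ exactly when $x_n=0$, and $s_{-n}=s_0$ exactly when $x_n=\hf$. So each block is a whole fibre of the map $\beta\mapsto z_\beta$. In the notation of Proposition~\ref{red}, it follows that $|Z|$ is the number of blocks and that $z_\beta\notin Z$ for $\beta\in\Pl$.

All blocks have two elements, except possibly one block of three elements if $m$ is even, or one singleton if $m$ is odd. In every case $\lceil t/2\rceil=\lceil m/2\rceil-|Z|$. If $y_\beta=0$ for some $\beta\in\Pl$, then $m$ is even, $x_n=0$ and there is no block of three elements, so $t$ is even. Hence Proposition~\ref{red}(ii) applies.

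The only possible coincidence among the $z_\beta$, $\beta\in\Pl$, is $z_n=z_{-n}$, and then $y_n=y_{-n}=0$. In this case $t$ is even, $n\ge2$ and $\Pl$ contains $\beta_1,\beta_n,\beta_{-n}$, so $t\ge4$.

Finally, let $t=1$. If $m$ is even, there must be a block of three elements, so $x_n=0$. If $m$ is odd, then $\Pl=\{\beta_1\}$, since $\beta_1$ lies in no block. So $\beta_0$ lies in a block and $x_n=\hf$.
\end{proof}

\section{The remaining cases in type $C$}\label{C}
We turn to cases (d) and (e) of Lemma~\ref{class}. They were studied by another method in \cite[\S\S6.12, 6.13]{Gr}. We do not use those computations, and our results differ from the preprint version of \cite{Gr} in a few boundary cases and coefficients.

\subsection{}\label{C0}
Use the notation \eqref{typeC}. Let $J$ be the set of indices occurring in $\eta$, so that $R_\eta^+=\{\kappa_r-\kappa_s:r<s\text{ in }J\}$. For $\lambda\in P^+$ and $r<s$, the number $x_{rs}=2(\lambda+\rho,\kappa_r-\kappa_s)$ is a positive integer. If $\beta=\sum n_r\kappa_r$ and $\beta'=\sum n_r'\kappa_r$, then
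\begin{equation}\label{CL}
L_\beta=\prod_{r<s\text{ in }J}\ \prod_{h=1}^{n_s}\frac{x_{rs}-h}2\ \prod_{h=1}^{n_s'}\frac{x_{rs}+n_r-n_s-h}2.
\end{equation}
On $E\subset S^2\bc^p\otimes S^2\bc^p$ we have $\Omega=\hf\sum_{r,s}E_{rs}\otimes E_{sr}$, where the $E_{rs}$ are the matrix units. So $\Omega(w_rw_s\otimes w_uw_v)$ is half the sum of the four tensors obtained by exchanging one of $w_r,w_s$ with one of $w_u,w_v$.

\subsection{}\label{C4}
In case (d), let $J=\{i<j<k\}$, $a=x_{ij}$ and $b=x_{jk}$.

\begin{prop}
Formula \eqref{rel} holds. If $t>1$, then $\dim\RR=\lfloor t/2\rfloor$.
\begin{enumerate}[{\rm(i)}]
\item If $\eta=2\kappa_i+\kappa_j+\kappa_k$ or $\eta=\kappa_i+\kappa_j+2\kappa_k$, then $\Psi_\eta$ is a chain and $\RR$ is generic whenever $t>0$.
\item Let $\eta=\kappa_i+2\kappa_j+\kappa_k$. If $t>1$, then $\RR$ is non-generic if and only if two of the $y_\beta$, $\beta\in\Pl$, coincide, and in that case $t=4$. If $t=1$, then $\RR=0$ and $y_{\beta_{jj}}=y_{\beta_{ik}}$.
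\end{enumerate}
\end{prop}
\begin{proof}
Write $\Psi_\eta=\{\gamma,\gamma',\delta,\delta'\}$ with $\gamma$ long. By \ref{C0},
\[
\Omega b_\gamma=b_\delta+b_{\delta'},\qquad\Omega b_\delta=\hf(b_\gamma+b_{\gamma'}+b_\delta+b_{\delta'}).
\]
So \eqref{rankone} holds with $\hbar=1$, $\tau_\gamma=\omega_\gamma=1$, $\tau_\delta=-\hf$ and $\omega_\delta=\hf$. The tables below are obtained by substitution in \eqref{y}, \eqref{f} and \eqref{CL}. Their rows are in decreasing order for $\succ$. We put $s_\beta=|4y_\beta+2|$, so that $16z_\beta=s_\beta^2-4$.

$1^\circ$. Let $\eta=2\kappa_i+\kappa_j+\kappa_k$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
\beta&4y_\beta&2F_\beta&8L_\beta\\\hline
\beta_{ii}&2a+b+1&(a+1)(a+b+1)&(a+1)(b-1)(a+b+1)\\
\beta_{ij}&b-1&(a-1)b(a+b)/(b-1)&(a-1)b(a+b)\\
\beta_{ik}&-b-1&a(a+b-1)&a(b-1)(a+b-1)\\
\beta_{jk}&-2a-b-1&(a-1)(a+b-1)&(a-1)(b-1)(a+b-1)
\end{array}
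\]
Consecutive rows differ by positive roots, so $\Psi_\eta$ is a chain. Identity \eqref{G} holds with $G=\frac14(b-1)G_0$. The values of $s_\beta$ are $2a+b+3$, $b+1$, $b-1$, $2a+b-1$.

If $a,b\ge2$, then $t=4$ and these values are distinct. If $a=1$ and $b\ge2$, then $\Pl=\{\beta_{ii},\beta_{ik}\}$ and the values are $b+5$, $b+1$, $b-1$, $b+1$. In both cases Proposition~\ref{red}(ii) applies and $\RR$ is generic. If $a\ge2$ and $b=1$, then $\Pl=\{\beta_{ij}\}$ and $|Z|=3$, so Proposition~\ref{red}(i) applies. If $a=b=1$, then $t=0$.

$2^\circ$. Let $\eta=\kappa_i+\kappa_j+2\kappa_k$. Then $\Psi_\eta$ is the chain $\beta_{ij}>\beta_{ik}>\beta_{jk}>\beta_{kk}$. Its table is obtained from the previous one by substituting $(b-1,a)$ for $(a,b)$ and then multiplying each $L_\beta$ by $\frac14(b-1)(a+b-1)$. In particular $t>0$ forces $b\ge2$, and the argument of $1^\circ$ applies.

$3^\circ$. Let $\eta=\kappa_i+2\kappa_j+\kappa_k$.
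\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
\beta&4y_\beta&-2F_\beta&16L_\beta/(a-1)\\\hline
\beta_{ij}&a+b-1&(a-1)b(a+b)/(a+b-1)&(a-1)b(a+b)\\
\beta_{jj}&b-a+1&(a-2)(b+1)&(a-2)(b+1)(a+b-1)\\
\beta_{ik}&a-b-1&a(b-1)&a(b-1)(a+b-1)\\
\beta_{jk}&-a-b-1&(a-2)(b-1)&(a-2)(b-1)(a+b-1)
\end{array}
\]
So \eqref{G} holds with $G=-\frac18(a-1)(a+b-1)G_0$, and $t>0$ forces $a\ge2$. There are four possibilities:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
&\Pl&\text{values of }s_\beta\\\hline
a\ge3,\ b\ge2&\Psi_\eta&a+b+1,\ |b-a+3|,\ |a-b+1|,\ a+b-1\\
a=2,\ b\ge2&\{\beta_{ij},\beta_{ik}\}&b+3,\ b+1,\ |b-3|,\ b+1\\
a\ge3,\ b=1&\{\beta_{ij},\beta_{jj}\}&a+2,\ |a-4|,\ a,\ a\\
a=2,\ b=1&\{\beta_{ij}\}&4,\ 2,\ 2,\ 2
\end{array}
\]
Proposition~\ref{red}(ii) applies in each row; in the last one $y_{\beta_{ij}}=\hf\neq0$. In the first row the two middle values are less than $a+b-1$. They coincide exactly when $a=b+1$, that is, when $y_{\beta_{jj}}=y_{\beta_{ik}}$. This equality also holds in the last row.
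\end{proof}

\subsection{}\label{C6}
In case (e), let $J=\{i<j<k<l\}$, and identify $\Psi_\eta$ with the set of two-element subsets of $J$.

\begin{prop}
Let $\eta$ be special and $t>0$. Then \eqref{rel} holds and $\dim\RR=\lfloor t/2\rfloor$. If $t>1$, then $\RR$ is non-generic if and only if two of the $y_\beta$, $\beta\in\Pl$, coincide, and in that case $t=6$. If $t=1$, then $y_{\beta_{il}}=y_{\beta_{jk}}$.
\end{prop}
\begin{proof}
Here $\Omega b_\beta=\hf\sum_{\gamma\ne\beta,\beta'}b_\gamma$. So \eqref{rankone} holds with $\hbar=\omega_\beta=-\hf$ and $\tau_\beta=1$. Also $y_{\gamma'}=-y_\gamma$. Formulae \eqref{f} and \eqref{CL} become
\[
F_\beta=-\frac1{16}\prod_{r\in\beta,\ s\notin\beta}x_{rs}\prod_{r\notin\beta,\ s\in\beta}(-1-x_{rs}),\qquad
L_\beta=\frac1{64}\prod_{r\in\beta,\ s\notin\beta}x_{rs}\prod_{r\notin\beta\text{ or }s\in\beta}(x_{rs}-1),
\]
with all products over $r<s$ in $J$. Thus $L_\beta=-\frac14d_\beta F_\beta$, and Proposition~\ref{key} gives
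\[
L_\beta\bar\Pi_\beta=-\tfrac14d_\beta\,G_0(\tilde z_\beta).
\]
Let $\lambda\in P^+$. All $F_\beta$ are non-zero. By Lemma~\ref{mono} all six $\Pi_\beta$ are defined at $\lambda$, and they form a basis of $E$. So the values of $G_0$ span the three-dimensional space $S^2(\g)_\eta$, and the three coefficients of $G_0$ are linearly independent. Since $d_\beta=0$ exactly for $\beta\notin\Pl$, formula \eqref{rel} follows from \eqref{crit}.

The equality $x_{rs}=1$ is possible only for consecutive elements $r<s$ of $J$. We have $\beta\in\Pl$ if and only if $r\in\beta$ and $s\notin\beta$ for every pair with $x_{rs}=1$. For $\beta\neq\gamma$, the equality $\tilde z_\beta=\tilde z_\gamma$ means that $y_\beta=y_\gamma$ or $y_\beta-y_{\gamma'}=\hf$. The difference $y_\beta-y_{\gamma'}$ is $0$ or one of the $\pm\hf x_{rs}$.

If no $x_{rs}$ equals $1$, then $t=6$, and $\tilde z_\beta=\tilde z_\gamma$ only when $y_\beta=y_\gamma$. By Lemma~\ref{mono} and Corollary~\ref{class} this happens for at most one pair. So the $\nu_\beta$ span $\bc^3$ and $\dim\RR=3$. Any three of the $\nu_\beta$ are independent if and only if the $y_\beta$ are distinct.

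If exactly one $x_{rs}$ equals $1$, write $J=\{r,s,u,v\}$. Then $\Pl$ consists of $\beta=\{r,u\}$ and $\gamma=\{r,v\}$. Here $y_\beta\ne y_\gamma$ and $y_\beta-y_{\gamma'}=\hf$. So $\nu_\beta$ and $\nu_\gamma$ are non-zero and proportional, and $\RR$ is a generic line.

In the remaining cases, $t>0$ forces $x_{ij}=x_{kl}=1<x_{jk}$. Then $\Pl=\{\beta_{ik}\}$ and $\RR=0$. Moreover $y_{\beta_{il}}-y_{\beta_{jk}}=\hf(x_{ij}-x_{kl})=0$.
\end{proof}

\section{Proofs of the main results}\label{END}

\subsection{}
By Lemma~\ref{class}, every $\eta$ is covered by \ref{m1} or by one of Propositions~\ref{m2}, \ref{ort}, \ref{C4} and~\ref{C6}. This proves Theorem~\ref{thm2} and the first assertion of Theorem~\ref{thm1}(i). Part (ii) of Theorem~\ref{thm1} follows as well. Indeed, $y_\beta=y_\gamma$ is equivalent to $c(\lambda+\beta)=c(\lambda+\gamma)$, and by Lemma~\ref{mono} it cannot hold for distinct $\beta,\gamma\in\Pl$ when $\Psi_\eta$ is a chain.

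Now let $t=1$. If $m$ is odd, then $\RR=0$, and for $m>1$ the weight $\lambda$ lies on the hyperplane $x_n=\hf$. In the cases of Propositions~\ref{m2} and~\ref{C4}(i), $m$ is even, $\Psi_\eta$ is a chain and $\RR\ne0$. In all other cases $\RR=0$, and we found a pair $\delta\neq\delta'$ with $y_\delta=y_{\delta'}$ whose difference is not a root. By Lemma~\ref{mono} this pair is incomparable. So $\Psi_\eta$ is not a chain, and $H_\eta(\lambda)=0$. This completes the proof of (i).

If $t>1$, then (ii), Lemma~\ref{mono} and Corollary~\ref{class} show that $\RR$ is non-generic exactly when there is an incomparable pair $\{\delta,\delta'\}\subset\Pl$ and $H_\eta(\lambda)=0$. Combined with the previous paragraph, this gives (iii) and the formula in (iv).

It remains to show that $\NN_\eta$ is infinite in (iv). The expansion of $\delta-\delta'$ in simple roots has coefficients of both signs, so $\delta-\delta'$ is orthogonal to a strictly dominant weight $\mu\in P$. Take $\gamma\in\Psi_\eta\setminus\{\delta,\delta'\}$. As $m$ is even, all roots of $R_\eta$ have the same length by Lemma~\ref{class}. In particular this holds for $\delta-\gamma$ and $\delta'-\gamma$. Hence $H_\eta$ vanishes at $\lambda=k\mu-\rho-\gamma$ for every integer $k$. For large $k$ this weight is dominant and $\Pl=\Psi_\eta$, so it lies in $\NN_\eta$.\qed

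\subsection{}
We prove Corollary~\ref{herm}. Homogeneous bundles on $X$ correspond to finite dimensional modules over the parabolic subgroup. These are the finite dimensional $S(\lie n)$-modules equivariant under the Levi subgroup. Let $V_{\lie l}(\lambda)$ be the simple $\lie l$-module attached to a vertex $\lambda$ of $\widehat\Delta_\Psi$. The modules $S(\lie n)\otimes V_{\lie l}(\lambda)$ are finitely generated projective generators of the category of equivariant $S(\lie n)$-modules. So $M\mapsto\bigoplus_\lambda\Hom_{\lie l}(V_{\lie l}(\lambda),M)$ identifies our category with that of finite dimensional right modules over
\[
\widehat{\mathbf S}=\bigoplus_{\lambda,\mu}\Hom_{\lie l}\bigl(V_{\lie l}(\mu),S(\lie n)\otimes V_{\lie l}(\lambda)\bigr).
\]

Grade all modules by pairing weights with $\varpi_i$. Let $\lambda,\mu\in P^+$ and $\mu-\lambda\in\Psi^{(d)}$. The vectors of weight $\mu$ in $S^d(\g)\otimes V(\lambda)$ lie in its top component $S^d(\lie n)\otimes V_{\lie l}(\lambda)$, which is killed by $e_i$. Such a vector is therefore a highest weight vector for $\g$ if and only if it is one for $\lie l$. So restriction to top components identifies $\SP$ with the part of $\widehat{\mathbf S}$ supported on $P^+$.

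Tensoring with the one-dimensional module $V_{\lie l}(\varpi_i)$ is an automorphism of $\widehat{\mathbf S}$ which translates the vertices by $\varpi_i$. This translation preserves $\widehat\Delta_\Psi$. It also preserves $\ZZ_\beta$ and $\nu_\beta$, since these depend only on the pairings of $\lambda$ with weights orthogonal to $\varpi_i$. As $\varepsilon_i(\beta)=0$ for $\beta\in\Psi$, the full subquiver of $\widehat\Delta_\Psi$ on $P^+$ is $\Delta_\Psi$. The paths between two given vertices pass through finitely many vertices, and a power of the translation moves all of these into $P^+$. The required presentation of $\widehat{\mathbf S}$ now follows from Proposition~\ref{quiver} and Theorem~\ref{thm2}.\qed

\section*{List of notations}
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
$c(\mu)$, $\varepsilon_\alpha$, $\varphi_\alpha$, $\Psi^{(d)}$&\ref{not}&$\kappa_r$, $\beta_{rs}$&\ref{conj}\\
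$\TP$, $\SP$&\ref{alg}&$\zeta_k$&\ref{class}\\
$\Delta_\Psi$, $\RR_\Psi(\lambda,\lambda+\eta)$&\ref{quiver}&$L_\beta$, $K$&\ref{local}\\
$\beta'$, $\Psi_\eta$, $\Pl$, $\bp_\beta$&\ref{main}&$E$, $b_\beta$, $\sigma$, $\Omega$, $Y$, $\Pi_\beta$&\ref{Y}\\
$m_\eta$, $t_{\lambda,\eta}$, $\NN_\eta$, $H_\eta$&\ref{main}&$G$, $Z$&\ref{red}\\
$e_\beta$, $\ZZ_\beta$, $y_\beta$, $z_\beta$, $R_\eta$, $\nu_\beta$&\ref{expl}&$\succ$, $\hbar$, $\tau_\beta$, $\omega_\beta$, $F_\beta$&\ref{setup}
\end{tabular}
\end{center}

\end{document}
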